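# Uniform-in-time convergence of integrable discretizations of the Camassa-Holm equation and their Fredholm determinant solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable semi-discrete Camassa-Holm equation of Ohta, Maruno and Feng is shown to approximate the Camassa-Holm equation for all time. Its $N$-soliton determinants are extended to Fredholm determinants, which describe radiation together with solitons and cuspons. For every Schwartz initial value with positive momentum, a lattice solution is constructed whose error is $O(a^{2/3-\eta})$ on the whole space-time plane, where $a$ is the lattice parameter and $\eta>0$ is arbitrary. The same estimate holds in parametric form in the presence of cuspons. The exponent $2/3$ is optimal. The fully discrete equation of Tanaka, Maruno and Ohta satisfies the corresponding estimate with no restriction on the ratio of the steps, and periodic lattice parameters give uniform convergence of any order.

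## 1. Introduction

The Camassa-Holm (CH) equation
$$u_T+2\kappa^2u_X-u_{TXX}+3uu_X=2u_Xu_{XX}+uu_{XXX},\qquad \kappa>0,\tag{1.1}$$
is an integrable model of shallow-water waves [1, 2]. Decaying initial values with positive momentum $u-u_{XX}+\kappa^2$ can be treated by inverse scattering [3]. They split into solitons and radiation [4], and the edges of the radiation zone are governed by the second Painlevé equation [5]. The equation also has cusped solitons, called cuspons.

Ohta, Maruno and Feng [6] discovered the integrable semi-discretization
$$2(\Delta w_k-\Delta w_{k-1})=\delta_kJ_k+\delta_{k-1}J_{k-1},\qquad \partial_t\delta_k=\Big(1-\frac{\delta_k^2}{4}\Big)(w_{k+1}-w_k),\tag{1.2}$$
where $c=1/\kappa^2$, $a$ is the lattice parameter, and
$$\Delta w_k=\frac{w_{k+1}-w_k}{\delta_k},\qquad J_k=\frac{w_{k+1}+w_k}{2}+\frac{1-4a^2c^2/\delta_k^2}{c(1-a^2c^2)} .$$
They gave its $N$-soliton solution as a Casorati determinant, and developed it into a moving mesh method in [7]. Fully discrete analogues were recently found by Tanaka, Maruno and Ohta [8] and by Sheng, Feng and Yu [9]. These works connect the lattices with (1.1) through continuum limits of the equations and the soliton formulas, and through numerical experiments.

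Convergence proofs for other CH schemes [10, 11], and for the integrable Ablowitz-Ladik lattice [12], concern bounded time intervals. Estimates uniform in time are known for splitting methods applied to scattering solutions of Schrödinger equations [13, 14]. There, bound states are an obstruction [14].

Our aim is an error estimate for (1.2) that holds for all time and allows solitons, cuspons and radiation of any size. We prove the bound
$$C_\eta\,a^{-\eta}\min\{a^2(1+|t|)^{2/3},\ a^{2/3}\}\qquad(\eta>0),$$
uniformly in $k$ and $t$. The lattice initial value is built from the scattering data, with a correction $O(a^2)$ of the eigenvalues that cannot be omitted. We know of no earlier published uniform-in-time estimate for a discretization of (1.1).

The proof expresses the position of a mesh point through a quadratic extremal problem, which we estimate by one primal and one dual trial function. Fredholm determinant solutions go back to [15] and, for the dispersionless CH equation, to [16]. The use of reproducing kernels of Hankel forms and of duality comes from Volberg, Yuditskii and Peherstorfer [17, 18]. The outer function in §3 is the scalar factor of the Deift-Zhou method [19], and a real-variable version of that method is given in [20]. What is new here is an estimate uniform in position, time, soliton phases and discretization, including the generic case of total reflection at zero frequency.

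In §2 we construct the Fredholm determinant solutions. In §3 we estimate the extremal problem. The convergence theorems are in §4, and their optimality is the subject of §5.

## 2. Bilinear equations and Fredholm determinant formulas

We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $d\omega=d\xi/2\pi$ and $\beta(p)=(c-p)/(c+p)$. Constants in $O(\cdot)$ and $\lesssim$ never depend on $x$, $t$ or the lattice parameters.

We call $(r;p_j,\gamma_j)_{j=1}^N$ *admissible data* if the $p_j$ are distinct positive numbers different from $c$, the $\gamma_j$ are positive, and $r$ is a Schwartz function with
$$r(-\xi)=\overline{r(\xi)},\qquad 1-|r(\xi)|^2\ge c_0\,\xi^2/\langle\xi\rangle^2\quad(c_0>0).\tag{2.1}$$
The function $r$ describes radiation. A point $p_j<c$ describes a soliton, and a point $p_j>c$ a cuspon.

All three equations have a plane-wave factor $E(p)=e^{-2xP(p)+2t\Omega(p)}$. Put
$$\Omega_0=\frac{p}{c^2-p^2},\qquad P_a=\frac{c\operatorname{artanh}ap}{\operatorname{artanh}ac},\qquad \Omega_b=\frac1{2b}\operatorname{artanh}\frac{2bp}{c^2-b^2-p^2},$$
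and let $x_k=(k/c)\operatorname{artanh}ac$ and $t_n=2bn$, with $a,b>0$ small. The pair $(P,\Omega)$ is

- $(p,\Omega_0)$ for the CH equation;
- $(P_a,\Omega_0)$, with $x=x_k$, for the semi-discrete equation;
- $(P_a,\Omega_b)$, with $x=x_k$ and $t=t_n$, for the fully discrete equation.

Indeed,
$$e^{-2x_kP_a}=\Big(\frac{1-ap}{1+ap}\Big)^k,\qquad e^{2t_n\Omega_b}=\Big(\frac{c^2-(p-b)^2}{c^2-(p+b)^2}\Big)^n .$$

Let $q_j=p_j$ for the CH equation. For the lattices, $q_j$ is a nearby real point, to be fixed in §4. Define
$$B_l(y)=\int r(\xi)(\beta^{1-l}E)(i\xi)e^{-i\xi y}d\omega+\sum_j\gamma_j(\beta^{1-l}E)(q_j)e^{-q_jy}.\tag{2.2}$$
Let $H_l$ be the operator with kernel $B_l(y+z)$ on $L^2(0,\infty)$, and set
$$\tau_l=\det(1+H_l),\qquad (g,f,h)=(\tau_1,\tau_0,\tau_{-1}),$$
$$X=2cx+\log\frac gh,\qquad w=\partial_tX,\qquad \rho=\frac{gh}{f^2}.\tag{2.3}$$
For $r=0$ this gives
$$\tau_l=\det\Big(\delta_{ij}+\frac{\gamma_i(\beta^{1-l}E)(q_i)}{q_i+q_j}\Big).\tag{2.4}$$
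Expansion in exponentials shows that (2.4) is the Casorati determinant of [6, 8], up to a gauge factor that cancels from the bilinear equations. The following facts about (2.4) are algebraic, so they hold for complex $q_i$ and $\gamma_i$ as well.

**(a)** [6, Theorems 2.2 and 2.3]. In the continuous case,
$$(\tfrac12D_tD_x-1)f\cdot f=-gh,\qquad (D_x+2c)g\cdot h=2cf^2,\qquad (D_tD_x+2cD_t-2)g\cdot h=-2f^2 .$$
Where $fgh\ne0$, these equations imply that $u(X(x,t),t)=w(x,t)$ solves (1.1), and that
$$X_x=2c/\rho,\qquad \rho^2=1+c(u-u_{XX}).\tag{2.5}$$

**(b)** [6, Theorems 3.2 and 3.3, with their proofs]. In the semi-discrete case put $\delta_k=2\tanh\frac12(X_{k+1}-X_k)$. Then
$$\partial_t\log(\rho_{k+1}\rho_k)=-2\Delta w_k,\qquad \partial_t\log(\rho_{k+1}/\rho_k)=-\delta_kJ_k,\tag{2.6}$$
and elimination of $\rho_k$ gives (1.2).

**(c)** [8, Theorem 2.1]. In the fully discrete case,
$$\begin{aligned}
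&(1-A_+-A_-)f_{k+1}^{n+1}f_k^n-f_{k+1}^nf_k^{n+1}+A_-g_{k+1}^nh_k^{n+1}+A_+g_k^{n+1}h_{k+1}^n=0,\\
&(1-A'_+-A'_-)f_{k+1}^{n+1}f_k^n-f_{k+1}^nf_k^{n+1}+A'_+g_{k+1}^{n+1}h_k^n+A'_-g_k^nh_{k+1}^{n+1}=0,\\
&(1+ac)g_{k+1}^nh_k^n-(1-ac)g_k^nh_{k+1}^n=2acf_{k+1}^nf_k^n,
\end{aligned}\tag{2.7}$$
where
$$A_\pm=\frac{ab(2c\pm b)}{2c(1\pm ac)},\qquad A'_\pm=\frac{ab(2c\pm b)(1\pm ac)}{2c((1+ab)^2-a^2c^2)}.$$
The field of this scheme is $w_k^n=(X_k^{n+1}-X_k^n)/2b$.

We take $X_k$ itself as the mesh point, so that $\partial_tX_k=w_k$. The partial sums of $\delta_k$ used in [6, 8] have a relative deviation $O(a^2)$ from these points, which matters on an unbounded domain.

**Lemma 2.1.** *A polynomial relation among the $\tau_l$, their shifts and their derivatives that holds for all determinants (2.4) with $\operatorname{Re}q_i>0$ also holds for the Fredholm determinants. Moreover, with $e_c(y)=e^{-cy}$,*
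$$\tau_{l-1}=\det(1+H_l-B_l\otimes e_c).\tag{2.8}$$

**Proof.** Suppose first that $r$ has compact support. In (2.2), replace $i\xi$ by $s+i\xi$ with $s>0$ small, leaving $r(\xi)$ unchanged, and replace the integral by a Riemann sum. The resulting determinant has the form (2.4).

Refine the sum, let $s\to0$, and then remove the restriction on the support. Each limit converges in the Schwartz topology of $[0,\infty)$, simultaneously for finitely many values of $l$, shifts and derivatives. The trace norm of $H_l$ is dominated by a Schwartz seminorm of $B_l$. Hence the determinants and their derivatives converge.

For finite sums, (2.8) follows by conjugating the matrix of $\tau_{l-1}$ with $\operatorname{diag}(c+q_i)$, since
$$\frac{c-q_i}{(q_i+q_j)(c+q_j)}=\frac1{q_i+q_j}-\frac1{c+q_j}.$$
It passes to the limit in the same way. □

The Laplace transform identifies real $L^2(0,\infty)$ with the Hardy space $\mathcal H$ of functions $F$ in $\operatorname{Re}p>0$ that are real on the real axis. Its norm is $\|F\|^2=\int|F|^2d\omega$, where $F$ under an integral means $F(i\xi)$.

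Consider a symbol $\varphi=re^{-i\Theta}$, where $\Theta$ is real and odd with derivatives of polynomial growth, and masses $\nu_j>0$. Put
$$Q_0(F)=\int(|F|^2+\operatorname{Re}\varphi F^2)\,d\omega,\qquad Q(F)=Q_0(F)+\sum_j\nu_jF(q_j)^2,$$
$$K=\max_{F\in\mathcal H}\big(2F(c)-Q(F)\big)=\max_{F\neq0}\frac{F(c)^2}{Q(F)}.\tag{2.9}$$
Here $Q$ is the form of $1+H$ for a compact Hankel operator $H$. It is strictly positive by (2.1). Thus $1+H$ is invertible and $K=\langle(1+H)^{-1}e_c,e_c\rangle$. For $\varphi=rE(i\xi)$ and $\nu_j=\gamma_jE(q_j)$ we have $H=H_1$.

**Theorem 2.2.** *For admissible data, $g$ and $h$ are positive and*
$$X=2cx-\log(2cK).\tag{2.10}$$
*The continuous formula solves (1.1) wherever $f\ne0$. The semi-discrete formula solves (1.2), with the first equation multiplied by $\delta_{k-1}\delta_k$, for all $k$ and $t$. The fully discrete formula solves (2.7). If all $q_j<c$, then $f>0$.*

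**Proof.** The operators $1+H_{\pm1}$ are positive, and so is $1+H_0$ when all $\beta(q_j)>0$.

The form of $1+H_{-1}$ is $Q(\beta F)$. Multiplication by $\beta$ maps $\mathcal H$ isometrically onto the orthogonal complement of the unit vector $\sqrt{2c}\,e_c$. So $h$ is the determinant of the compression of $1+H_1$ to that complement, and Cramer's rule gives $h/g=2cK$.

The equations follow from (a)–(c) and Lemma 2.1 after clearing denominators. □

In particular, $X$ and $w$ stay smooth when $f$ vanishes, which is where cusps occur. By (2.8) and the Marchenko equation [21], $e^{-cx}f/g$ is a Jost solution of a Schrödinger equation in $x$. The zeros of $f$ are therefore simple, and $X$ is strictly increasing in $x$.

**Lemma 2.3.** *We have $1\lesssim K\lesssim1$, uniformly in $\Theta$ and $\nu_j$. Replace $\varphi$ by $\varphi e^{-is\Psi}$ and $\nu_j$ by $\nu_je^{s\alpha_j}$, where $\Psi$ is a further phase with $|\Psi|\lesssim|\xi|\langle\xi\rangle^d$ and $|\alpha_j|\lesssim1$. Then $|\partial_s^m\log K|\le C_m$ for all $m$, with the same uniformity.*

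**Proof.** By (2.1),
$$\frac{c_0}{2}\Big\|\frac{pF}{1+p}\Big\|^2\le Q_0(F)\le2\|F\|^2 .$$
Hence, on compact subsets of $(0,\infty)$,
$$|F(p)|+|F'(p)|\lesssim Q_0(F)^{1/2}.\tag{2.11}$$
This bounds $K$ from above. Put $q_0=c$, and choose $G_0,\dots,G_N\in\mathcal H$ of bounded norm with $G_i(q_j)=\delta_{ij}$. Testing with $G_0$ bounds $K$ from below.

Write pointwise $\varphi F^2=|r|(F_1+iF_2)^2$ with $F_1,F_2$ real and $F_1^2+F_2^2=|F|^2$. The density of $Q_0$ is
$$(1+|r|)F_1^2+(1-|r|)F_2^2 .$$
Its first $s$-derivative is $2\Psi|r|F_1F_2$, and its $m$-th derivative is at most $|\Psi|^m|r||F|^2$ in modulus. By (2.1),
$$|\Psi r|\lesssim(1-|r|)^{1/2},\qquad |\Psi|^m|r|\lesssim1-|r|\quad(m\ge2).$$
Thus $|\partial_s^mQ(F)|\le C_mQ(F)$. Equivalently, $(1+H)^{-1/2}(\partial_s^mH)(1+H)^{-1/2}$ is uniformly bounded. Differentiating $K=\langle(1+H)^{-1}e_c,e_c\rangle$ gives $|\partial_s^mK|\le C_m'K$. □

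Translations in $(x,t)$ are variations of this kind. So $X-2cx$ and all its derivatives are bounded on $\mathbb R^2$.

**Theorem 2.4.** *Let $u_0$ be a real Schwartz function with $u_0-u_0''+\kappa^2>0$. There are admissible data, with all $p_j<c$, for which (2.3) is the solution of (1.1) with initial value $u_0$. All derivatives of this solution are bounded on $\mathbb R^2$, and $1\lesssim X_x\lesssim1$.*

**Proof.** We use the Liouville transformation, as in [3]. Let $\rho_0=(1+c(u_0-u_0''))^{1/2}$. Solve $X_0'=2c/\rho_0(X_0)$ with $X_0-2cx\to0$ as $x\to+\infty$.

The functions $\psi_\pm=\rho_0(X_0)^{1/2}e^{\mp X_0/2}$ have constant Wronskian. They therefore solve one equation $-\psi''+U\psi=-c^2\psi$, and $U$ is Schwartz. The right Jost solution is $\psi_+$. It is positive and grows at $-\infty$, so every eigenvalue $-p_j^2$ has $p_j<c$.

Scattering theory on the line [21] provides a Schwartz reflection coefficient $\tilde r$ satisfying (2.1), and norming constants $\tilde\gamma_j>0$. We normalize them so that $B_0$ at $t=0$ is the right Marchenko kernel when
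$$r=\tilde r/\beta(i\xi),\qquad \gamma_j=\tilde\gamma_j/\beta(p_j).$$
The Marchenko equation and (2.8) give
$$\psi_+=e^{-cx}\big(1-\langle(1+H_0)^{-1}B_0,e_c\rangle\big)=e^{-cx}h/f .$$
By (2.5), $e^{X(x,0)}$ and $e^{X_0(x)}$ both have derivative $2c/\psi_+^2$. Both vanish at $-\infty$, so they coincide. Hence $u(\cdot,0)$ and $u_0$ are bounded functions with the same momentum, and they are equal.

A bounded function $v$ with $v-v''\ge0$ satisfies $|v'|\le v$. Taking $v=u+\kappa^2$ shows that $u_X$ is bounded. By (2.5), the integral $2c\int\rho\,dx=\int\rho^2dX$ over any unit $x$-interval is then bounded. Since $1/\rho=X_x/2c$ is positive and uniformly Lipschitz, $\rho$ is bounded. The bounds on $X_x$ and on the derivatives of $u$ follow.

Uniqueness among solutions with two bounded $X$-derivatives is the usual Gronwall estimate in $W^{1,\infty}$ for
$$u_T+uu_X=-\partial_X(1-\partial_X^2)^{-1}\big(u^2+\tfrac12u_X^2+2\kappa^2u\big).\qquad\square$$

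## 3. Uniform estimates of the determinant formula

We first determine how $K$ depends on the solitons and cuspons.

**Lemma 3.1.** *Uniformly in $\Theta$ and $\nu_j$,*
$$\Big|\frac{\partial\log K}{\partial\log\nu_j}\Big|\lesssim\min(\nu_j,1/\nu_j).$$
*Moving the points $q_j$ by $O(\varepsilon)$ at fixed masses changes $\log K$ by $O(\varepsilon)$.*

**Proof.** Let $F$ be the first maximizer in (2.9). Then $Q(F)=K$ and $\partial K/\partial\log\nu_j=-\nu_jF(q_j)^2$. By (2.11), $F(q_j)$ is bounded. The Euler-Lagrange equation, tested with $G_j$, shows that $\nu_jF(q_j)=-Q_0(F,G_j)$ is bounded too. This proves the first claim.

Let $q_j'$ be the moved points. For any $F$, put
$$\tilde F=F+\sum_{j\geq1}\big(F(q_j')-F(q_j)\big)G_j .$$
Then $\tilde F(q_j)=F(q_j')$ and $\tilde F(c)=F(c)$. By (2.11), $Q_0(\tilde F)\le(1+C\varepsilon)Q_0(F)$. Use the second formula in (2.9), and then interchange the two sets of points. □

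For the rest of this section, $q_j=p_j$. For an even weight $W$ with $1-|r|^2\le W\le1$, let
$$D(p)=\exp\int\frac{\log W(\xi)}{p-i\xi}\,d\omega$$
be the outer function with $|D|^2=W$ on the imaginary axis. Define the model problem
$$K[W]=\max_{R\in\mathcal H}\Big(\frac{2R(c)}{D(c)}-\|R\|^2-\sum_j\frac{\nu_jR(p_j)^2}{D(p_j)^2}\Big).$$
Since $\log(1-|r|^2)$ is integrable, $D(c)$, $D(p_j)$ and $K[W]$ are bounded above and below.

Put $\sigma_j=\nu_jR(p_j)/D(p_j)$, where $R$ is the maximizer. Then for every $G\in\mathcal H$,
$$\int\bar RG\,d\omega+\sum_j\frac{\sigma_jG(p_j)}{D(p_j)}=\frac{G(c)}{D(c)},\qquad K[W]=\|R\|^2+\sum_j\frac{\sigma_j^2}{\nu_j}.\tag{3.1}$$
Thus $R$ is a combination of $1/(p+c)$ and the $1/(p+p_j)$. Its coefficients are bounded, because $\|R\|$ is. Writing $K[W]$ as a maximal quotient, as in (2.9), also gives
$$|\log K[W]-\log K[W']|\lesssim\int|\log(W/W')|\,d\xi.\tag{3.2}$$

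The phase of the CH equation, and the weight associated with it, are
$$\Theta_0=2x\xi-\frac{2t\xi}{c^2+\xi^2},\qquad W_0=1-|r|^2\,\mathbf 1_{\{\Theta_0'<0\}}.$$
Put $\lambda=1+|x|+|t|$. Set $\theta=1$ if $|x|\ge2|t|/c^2$, and $\theta=1/3$ otherwise.

**Theorem 3.2.** *Let $1\le\mu\le\lambda$ and $\Theta=\Theta_0+\Psi$, where $\Psi$ is real and odd and*
$$|\Psi^{(m)}|\le C_m(\lambda/\mu)\langle\xi\rangle^d\qquad(m\ge1).$$
*Then for every $\eta>0$, uniformly in $x,t,\mu$ and the masses,*
$$|\log K-\log K[W_0]|\lesssim\mu^{-\theta+\eta}.$$

**Proof.** We may assume that $\mu$ is large and $\eta<1/3$. Put $\ell=\mu^{-\theta+\eta}$ and $\Lambda=\mu^{\eta/(d+3)}$. A quantity is called *negligible* if it is $O(\mu^{-M})$ for every $M$.

Cutting $r$ off smoothly to $|\xi|\le\Lambda$ preserves its bounds. It changes $Q$ by a factor negligibly close to $1$, and it changes $\log K[W_0]$ negligibly by (3.2). So we assume that $r$ has this support.

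**Oscillatory integrals.** If $\theta=1$, let $Z=\{0\}$. Otherwise let $Z$ consist of $0$, $\pm\sqrt3c$ and the real zeros of $\Theta_0'$. It has at most seven points. On the set
$$\mathcal G=\{|\xi|\le\Lambda,\ \operatorname{dist}(\xi,Z)\ge\ell\},$$
the function $\Theta'$ has the sign of $\Theta_0'$, and
$$\ell|\Theta'|\gtrsim\mu^\eta,\qquad|\Theta^{(m+1)}|\le C_m\ell^{-m}|\Theta'|.\tag{3.3}$$
This is proved in the Appendix.

Call a smooth amplitude $A$ *tame* if it is supported in $\mathcal G$ and
$$|A^{(m)}|\le C_m\,\mu^{C}(\ell^{-1}\log\mu)^m,$$
with $C$ independent of $m$. By (3.3), each integration by parts gains a factor $\mu^{-\eta}\log\mu$. Hence $\int Ae^{\pm i\Theta}d\xi$ is negligible.

Let $\Pi_+$ be the projection of $L^2(i\mathbb R)$ onto the Hardy space, and let $\Pi_-=1-\Pi_+$. Then
$$\|\Pi_-(Ae^{\pm i\Theta})\|\ \text{ is negligible if }\ \pm\Theta'<0\ \text{ on }\operatorname{supp}A.\tag{3.4}$$
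Indeed, this is the $L^2$ norm over $y<0$ of $\int Ae^{i(\pm\Theta+\xi y)}d\omega$. The derivative of this phase has modulus $|\Theta'|+|y|$, so the same integration by parts applies.

**Weights.** Choose even cutoffs $\chi_\pm$ and $\tilde\chi_\pm$ with values in $[0,1]$, supported in $\{\pm\Theta_0'>0\}$, with $m$-th derivatives $O(\ell^{-m})$. Within that set:

- $\chi_\pm$ vanishes where $\operatorname{dist}(\xi,Z)\le\ell$ and equals $1$ where $\operatorname{dist}(\xi,Z)\ge2\ell$;
- $\tilde\chi_\pm$ vanishes where $\operatorname{dist}(\xi,Z)\le2\ell$ and equals $1$ where $\operatorname{dist}(\xi,Z)\ge3\ell$.

Put $\chi_0=1-\chi_+-\chi_-$, so that $\int\chi_0\,d\xi\lesssim\ell$. Define
$$W_1=(1-|r|^2)^{\tilde\chi_-},\qquad W_2=(1-|r|^2)^{1-\tilde\chi_+}.$$
These weights differ from $W_0$ only within $3\ell$ of $Z$. By (2.1) and (3.2),
$$|\log K[W_i]-\log K[W_0]|\lesssim\ell\log\mu.\tag{3.5}$$
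Their outer functions $D_i$, and the reciprocals $1/D_i$, satisfy the derivative bounds of a tame amplitude on $\mathcal G$ (see the Appendix).

We shall use twice the following identity, valid for real $\chi$:
$$\begin{aligned}&|F-\chi\bar\varphi\bar F|^2+\operatorname{Re}\varphi(F-\chi\bar\varphi\bar F)^2\\&\qquad=\big(1-(2\chi-\chi^2)|r|^2\big)|F|^2+\big(1-2\chi+\chi^2|r|^2\big)\operatorname{Re}\varphi F^2.\end{aligned}\tag{3.6}$$

**The lower bound.** Let $R$ be the maximizer for $W_1$. Since $W_1\gtrsim\ell^2$, the function $F_0=R/D_1$ belongs to $\mathcal H$. Let $\mathcal B$ be the real Blaschke product with zeros $c,p_1,\dots,p_N$, and put
$$S=\chi_-\bar\varphi\bar F_0,\qquad F=F_0-\mathcal B\,\Pi_+(S/\mathcal B).$$
Then $F\in\mathcal H$ agrees exactly with $F_0$ at $c$ and at every $p_j$, so large masses cause no error. By (3.4), $F$ differs negligibly from $F_0-S$ in $L^2$.

Apply (3.6) to $F_0$ with $\chi=\chi_-$. The first coefficient is at most $W_1$, because $\chi_-=1$ wherever $\tilde\chi_-\ne0$. The second coefficient equals
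$$\chi_0+(\chi_+-\chi_-+\chi_-^2|r|^2).$$
The bracket produces a tame amplitude and hence a negligible integral. On the support of $\chi_0$ we have $|F_0|=|R|\lesssim1$, so $\chi_0$ contributes $O(\ell)$. Therefore $Q_0(F)\le\|R\|^2+C\ell$, and
$$K\ge2F(c)-Q(F)\ge K[W_1]-C\ell.\tag{3.7}$$

**The upper bound.** Now let $R$ and $\sigma_j$ belong to $W_2$. Put $Y_0=D_2\bar R$ and $\vartheta=p/(1+p)$, and define
$$S=\chi_+\varphi\bar Y_0,\qquad Y=Y_0+\vartheta\,\Pi_+(S/\vartheta).$$
Apply (3.1) to $D_2G$. The product of two Hardy functions has integral zero, so
$$G(c)=\int YG\,d\omega+\sum_j\sigma_jG(p_j)\qquad(G\in\mathcal H).$$
Completing the square pointwise gives
$$2\operatorname{Re}YG-|G|^2-\operatorname{Re}\varphi G^2\le q^*(Y):=\frac{|Y|^2-\operatorname{Re}\bar\varphi Y^2}{1-|r|^2}.$$
Also $2\sigma_jG(p_j)-\nu_jG(p_j)^2\le\sigma_j^2/\nu_j$. Hence
$$K\le\int q^*(Y)\,d\omega+\sum_j\sigma_j^2/\nu_j .$$

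The form $q^*$ is nonnegative and at most $2|Y|^2/(1-|r|^2)$. We have $Y=Y_0+S-\vartheta\Pi_-(S/\vartheta)$, and $|\vartheta|^2\le(1-|r|^2)/c_0$ by (2.1). Thus (3.4) allows us to replace $Y$ by $Y_0+S$ with negligible error, even when $|r(0)|=1$.

Apply (3.6) to $Y_0$, with $-\bar\varphi$ in place of $\varphi$ and $\chi=\chi_+$, and divide by $1-|r|^2$. Where $\chi_+=1$, the first term is $W_2|R|^2\le|R|^2$. Elsewhere $W_2=1-|r|^2$, and the first term is again at most $|R|^2$. In the second term, the $\chi_0$ part is at most $\chi_0|R|^2$, and the rest has a tame amplitude. By (3.1),
$$K\le K[W_2]+C\ell.\tag{3.8}$$

Combining (3.5), (3.7) and (3.8) gives the bound $\ell\log\mu$. Since $\eta$ is arbitrary, the theorem follows. □

## 4. Uniform convergence of the discrete Camassa-Holm equations

We call a family of pairs $(P,\Omega)$ *$\varepsilon$-consistent* if two conditions hold as $\varepsilon\to0$.

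1. The functions $P(i\xi)/i$ and $\Omega(i\xi)/i$ are real, odd and smooth. For some $d$ and all $m\ge0$,
$$|\partial_\xi^m(P(i\xi)-i\xi)|+|\partial_\xi^m(\Omega-\Omega_0)(i\xi)|\le C_m\,\varepsilon\langle\xi\rangle^d .$$
2. On fixed real neighbourhoods of the $p_j$, the functions $P$ and $\Omega$ are real and differ from $p$ and $\Omega_0$ by $O(\varepsilon)$ in $C^1$.

The $j$-th soliton or cuspon has speed $v_j=1/(c^2-p_j^2)$ in the variable $x$. Since $1/(c^2-p^2)$ has nonzero derivative, for small $\varepsilon$ the equation
$$\Omega(q_j)=v_jP(q_j)\tag{4.1}$$
has a unique root $q_j=p_j+O(\varepsilon)$. We keep $r$ and $\gamma_j$ unchanged. Let $X^\varepsilon(x,t)$ be the function (2.10) for $(P,\Omega)$ and these $q_j$, defined for all real $x$ and $t$. From now on, $X$ and $w$ denote the CH solution.

**Theorem 4.1.** *Fix admissible data and an $\varepsilon$-consistent family. For all $i,j\ge0$ and $\eta>0$, all small $\varepsilon$, and all $(x,t)\in\mathbb R^2$,*
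$$|\partial_x^i\partial_t^j(X^\varepsilon-X)|\lesssim\mathcal E(\varepsilon,t):=\varepsilon^{-\eta}\min\{\varepsilon(1+|t|)^{2/3},\ \varepsilon^{1/3}\}.$$

**Proof.** We use the following consequence of the Landau-Kolmogorov inequalities. Suppose that a function on a unit interval or square is $O(\delta)$, where $\delta\lesssim1$, and that its derivatives of each order are bounded. Then each derivative is $O(\delta^{1-\eta})$.

**Solitons and cuspons.** Put $z_j=x-v_jt$. By (4.1), the masses of the two problems are
$$\gamma_je^{-2P(q_j)z_j}\qquad\text{and}\qquad\gamma_je^{-2p_jz_j}.$$
Their logarithms differ by $O(\varepsilon|z_j|)$. Between these values, $\min(\nu_j,1/\nu_j)\lesssim e^{-p_j|z_j|}$. By Lemma 3.1, replacing the discrete points and masses by the continuous ones changes $\log K$ by $O(\varepsilon)$.

**Radiation.** With the continuous points and masses fixed, let $\Phi(\Psi)$ denote $\log K$ for the phase $\Theta_0+\Psi$. The discrete phase is $\Theta_0+\Psi_\varepsilon$, where $\Psi_\varepsilon$ is odd and
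$$|\Psi_\varepsilon^{(m)}|\le C_m\,\varepsilon\lambda\langle\xi\rangle^d .$$

If $\varepsilon\lambda\ge1$, apply Theorem 3.2 with $\mu=1/\varepsilon$ to $\Psi_\varepsilon$ and to $0$. The model $K[W_0]$ is the same for both, so
$$|\Phi(\Psi_\varepsilon)-\Phi(0)|\lesssim\varepsilon^{\theta-\eta}.$$

If $\varepsilon\lambda<1$, consider
$$\Xi(s)=\Phi\Big(\frac{s\Psi_\varepsilon}{\varepsilon\lambda}\Big)-\log K[W_0],\qquad0\le s\le1 .$$
Theorem 3.2 with $\mu=\lambda$ gives $|\Xi|\lesssim\lambda^{-\theta+\eta}$. Lemma 2.3 bounds all derivatives of $\Xi$. Interpolation gives $|\Xi'|\lesssim\lambda^{-\theta+2\eta}$, and so
$$|\Phi(\Psi_\varepsilon)-\Phi(0)|=|\Xi(\varepsilon\lambda)-\Xi(0)|\lesssim\varepsilon\lambda^{1-\theta+2\eta}.$$

In both cases,
$$|X^\varepsilon-X|\lesssim\varepsilon^{1-2\eta}\min(\lambda,1/\varepsilon)^{1-\theta}.$$
If $\theta=1$, the last factor is $1$. If $\theta=1/3$, then $\lambda\lesssim1+|t|$. Renaming $\eta$ proves the case $i=j=0$.

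**Derivatives.** By Lemma 2.3, the derivatives of $X^\varepsilon-X$ of each order are bounded uniformly in $\varepsilon$. Interpolate on unit squares. Since $\mathcal E\ge\varepsilon$, the loss is an arbitrarily small power of $\varepsilon$. □

**Corollary 4.2.** *For any admissible data and all small $a$, the solution of (1.2) defined by (2.3) and (4.1) satisfies*
$$\sup_k\big(|X_k(t)-X(x_k,t)|+|w_k(t)-w(x_k,t)|\big)\lesssim a^{-\eta}\min\{a^2(1+|t|)^{2/3},\ a^{2/3}\}.$$
*The solution of the fully discrete system (2.7) satisfies*
$$\sup_k\big(|X_k^n-X(x_k,t_n)|+|w_k^n-w(x_k,t_n+b)|\big)\lesssim\mathcal E(a^2+b^2,t_n),$$
*with no relation required between the small parameters $a$ and $b$.*

**Proof.** We have
$$P_a(i\xi)=\frac{ic\arctan a\xi}{\operatorname{artanh}ac},\qquad \Omega_b(i\xi)=\frac i{2b}\arctan\frac{2b\xi}{c^2-b^2+\xi^2}.$$
Taylor's formula gives consistency with $d=3$ and $\varepsilon=a^2$ or $\varepsilon=a^2+b^2$. The value $w_k^n$ is the mean of $\partial_tX^\varepsilon(x_k,\cdot)$ over $[t_n,t_{n+1}]$. It differs from the midpoint value by $O(b^2)$. □

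Corollary 4.2 covers every collision of solitons and cuspons with each other and with radiation. For smooth solutions it can be stated directly in the physical variables.

**Corollary 4.3.** *Let $u$ solve (1.1) with a Schwartz initial value $u_0$ such that $u_0-u_0''+\kappa^2>0$. For every small $a$, equation (1.2) has a global solution with $a\lesssim\delta_k(t)\lesssim a$ and*
$$\sup_{k}|w_k(0)-u_0(X_k(0))|\lesssim a^{2-\eta},\qquad \sup_{t\in\mathbb R}\,\sup_k|w_k(t)-u(X_k(t),t)|\lesssim a^{2/3-\eta}.$$
*It is the only solution with this initial mesh for which $w_k$ is bounded and $\delta_k$ stays in a compact subset of $(0,2)$.*

**Proof.** Take the data of Theorem 2.4. The error bounds follow from Corollary 4.2 because $u_X$ is bounded. Theorem 4.1 gives $X^\varepsilon_x=X_x+o(1)$ uniformly, which bounds $\delta_k$ on both sides.

For $0<\delta_k<2$, the first equation of (1.2) is a tridiagonal system for $w$. It is diagonally dominant with margin $\delta_k+\delta_{k-1}$. Its bounded solution depends smoothly on $\delta\in\ell^\infty$. The second equation is therefore an ordinary differential equation in $\ell^\infty$, and uniqueness follows. □

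The uniform order can be raised without losing the determinant structure.

**Corollary 4.4.** *For each $n\ge1$ there is a real sequence $s_k$, of some period $L$, with the following property. Replace $a$ by $a_k=as_k$ in $J_k$. For any admissible data, the resulting equation (1.2) has a determinant solution such that*
$$\sup_{t\in\mathbb R}\ \sup_{k\in L\mathbb Z}\big(|X_k-X(x_k,t)|+|w_k-w(x_k,t)|\big)\lesssim a^{2n/3-\eta}.$$
*Here $x_0=0$ and $x_{k+1}-x_k=c^{-1}\operatorname{artanh}a_kc$.*

**Proof.** Let $E$ be multiplied by $(1-a_kp)/(1+a_kp)$ in the step from $k$ to $k+1$. The relations (2.6) involve only this cell, and the factors from other cells can be absorbed in the $\gamma_j$ of (2.4). So (2.6) holds with $a_k$, and Lemma 2.1 gives the modified equation, in the form stated in Theorem 2.2.

For $k\in L\mathbb Z$ the spatial symbol is
$$P=\frac{c\sum_j\operatorname{artanh}a_jp}{\sum_j\operatorname{artanh}a_jc},$$
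with sums over one period. If $\sum s_j=1$ and $\sum s_j^{2i+1}=0$ for $1\le i<n$, it is $a^{2n}$-consistent with $d=2n+1$.

Such weights come from the triple jump [22]. Start from $s=(1)$. To pass from $n$ to $n+1$, replace $s$ by $(s,-2^{1/(2n+1)}s,s)$ and normalize the sum. Now apply Theorem 4.1. □

For $n>1$ some $a_k$ are negative, so the mesh is not monotone within a period.

## 5. Soliton speeds and the optimal rate

### 5.1. One soliton/cuspon solution

Condition (4.1) cannot be dropped. Let $r=0$ and $N=1$. Then $w_k(t)$ is a localized function of $x_k-t\,\Omega_0(q_1)/P_a(q_1)$. If this speed differs from $v_1$, the discrete and continuous waves eventually separate. The supremum of the error is then at least the height of the wave, however small $a$ is.

### 5.2. Radiation at the trailing edge

The group velocity
$$V(\xi)=\frac{c^2-\xi^2}{(c^2+\xi^2)^2}$$
attains its minimum $-1/(8c^2)$ at $\xi=\pm\xi_*$, where $\xi_*=\sqrt3c$. On the corresponding ray the radiation has size $|t|^{-1/3}$. The phase error reaches order one when $|t|\sim a^{-2}$. The next theorem shows that these two effects determine the exponent.

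**Theorem 5.1.** *There are admissible data with $N=0$ for which the solution of (1.2) in Corollary 4.2 satisfies, for all small $a$,*
$$\sup_{k,t}|w_k(t)-w(x_k,t)|\gtrsim a^{2/3},\qquad\sup_{k,t}|w_k(t)-u(X_k(t),t)|\gtrsim a^{2/3}.$$

**Proof.** Take $r=\alpha r_*$ with $\alpha>0$ small. Here $r_*$ is smooth and even, with $0\le r_*\le1$ and $r_*(\xi_*)=1$, and is supported so near $\pm\xi_*$ that $V''>0$ on its support. Constants below do not depend on $\alpha$.

Let $x=x_k$ be comparable to $a^{-2}$, and let $t=-8c^2x+s$ with $s$ bounded. Then
$$\Theta_0=x\Sigma(\xi)-\frac{2s\xi}{c^2+\xi^2},\qquad \Sigma'=2(1+8c^2V)\ge0 .$$
At $\pm\xi_*$ we have $\Sigma'=\Sigma''=0$ and $\Sigma'''>0$. On the support of $r$, the lattice phase is $\Theta_0+\Psi$, where
$$\Psi=-\tfrac23a^2x\,\xi(\xi^2+c^2)+O(a^2)$$
in every $C^m$ norm. Choose $k=k(a)$ so that $\Psi(\xi_*)\to-\pi$.

For either problem, $H$ and $H_t$ have norm $O(\alpha)$. The functions $He_c$ and $H_te_c$ of $y>0$ are integrals with phase $x\Sigma+\xi y$ and amplitude $O(\alpha)$ in $C^1$. Van der Corput's third and first derivative estimates [23] bound them by $C\alpha\min(x^{-1/3},1/y)$. Hence
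$$\|He_c\|+\|H_te_c\|\lesssim\alpha x^{-1/6}.$$
Likewise $|\langle He_c,e_c\rangle|+|\langle H_te_c,e_c\rangle|\lesssim\alpha x^{-1/3}$.

Using $(1+H)^{-1}e_c=e_c-(1+H)^{-1}He_c$, we obtain
$$2cK=1+O(\alpha x^{-1/3}),\qquad-\frac{K_t}{K}=2c\langle H_te_c,e_c\rangle+O(\alpha^2x^{-1/3}).\tag{5.1}$$
Stationary phase at the two cubic points [23] gives
$$\langle H_te_c,e_c\rangle=\int\frac{2i\xi\,r\,e^{-i\Theta}}{(c^2+\xi^2)(c+i\xi)^2}\,d\omega=\alpha x^{-1/3}\big(\operatorname{Re}\Gamma e^{-i\Theta(\xi_*)}+o(1)\big),$$
where $\Gamma\ne0$ depends only on $c$.

Choose the bounded shift $s$ so that $\Gamma e^{-i\Theta_0(\xi_*)}=|\Gamma|$. The lattice then has the opposite leading term, and
$$w(x_k,t)-w_k(t)=4c|\Gamma|\,\alpha x^{-1/3}\big(1+O(\alpha)+o(1)\big).$$
For small fixed $\alpha$ this proves the first bound.

By (5.1), $X_k-X(x_k,t)=O(\alpha x^{-1/3})$. The Neumann series for $K$ gives $X_x=2c+O(\alpha)$ and $w_x=O(\alpha)$ everywhere, so $u_X=O(\alpha)$. Replacing $w(x_k,t)$ by $u(X_k,t)$ therefore costs only $O(\alpha^2x^{-1/3})$. This proves the second bound. □

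## 6. Concluding remarks

The determinant solutions of the semi-discrete and fully discrete CH equations extend to general scattering data. Once the soliton speeds are matched, they follow the CH solution on the entire space-time plane. For the original semi-discrete equation, the error is almost of second order on bounded time intervals, and its optimal uniform exponent is $2/3$.

Three questions are not settled here. First, the upper bounds lose an arbitrarily small power of $a$, which we have not removed. Second, the lattice initial value is computed from the scattering data. Plain samples of $u_0$ need not satisfy (4.1), and we have not proved an estimate for them modulo the drift of the solitons. Third, smooth initial values whose momentum changes sign are outside the class considered.

## 7. Appendix

We verify (3.3) and the bounds for the outer functions. Recall that $\Theta_0'=2(x-tV)$ and $|V|\le1/c^2$.

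If $\theta=1$, then $|\Theta_0'|\ge|x|\gtrsim\lambda$, and all derivatives of $\Theta_0'$ are $O(\lambda)$. Since $\ell\lambda\ge\mu^\eta$, (3.3) holds for $\Theta_0$.

If $\theta=1/3$, then $|t|\gtrsim\lambda$. The function
$$V'=\frac{2\xi(\xi^2-3c^2)}{(c^2+\xi^2)^3}$$
has modulus comparable to $\langle\xi\rangle^{-3}\min\{1,\operatorname{dist}(\xi,\{0,\pm\xi_*\})\}$. Also $|V^{(m)}|\le C_m\langle\xi\rangle^{-3}$ for $m\ge1$.

Let $\xi\in\mathcal G$. On $(\xi-\ell,\xi+\ell)$ the function $\Theta_0'$ is monotone and has no zero. On the middle half of this interval, $|V'|$ varies by a bounded factor. Integrating $\Theta_0''$ towards the side on which $|\Theta_0'|$ decreases gives
$$|\Theta_0'(\xi)|\gtrsim\ell\,|\Theta_0''(\xi)|\gtrsim\lambda\ell^2\langle\xi\rangle^{-3}.$$
This yields the derivative bounds in (3.3) for $\Theta_0$. It also gives $\ell|\Theta_0'|\gtrsim\mu\ell^3\Lambda^{-3}\ge\mu^\eta$.

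On $\mathcal G$, the ratio $|\Psi^{(m)}|/|\Theta_0'|$ is $O(\Lambda^d/\mu)$ in the first case and $O(\Lambda^{d+3}/\mu\ell^2)$ in the second. Both tend to zero. So $\Theta'$ has the sign of $\Theta_0'$, and (3.3) holds for $\Theta$.

Finally, $1-|r|^2$ is smooth and even and satisfies (2.1). Hence
$$|\partial_\xi^m\log(1-|r|^2)|\le C_m\max(1,|\xi|^{-m})\qquad(m\ge1).$$
It follows that the $m$-th derivative of $\log W_i$ is $O(\ell^{-m}\log\mu)$ for $|\xi|\ge\ell/2$. The mean of $|\log W_i|$ over any interval of length at least $\ell$ is $O(\log\mu)$.

For $\xi\in\mathcal G$, split $\log W_i$ smoothly into a part supported within $\ell/2$ of $\xi$ and a part vanishing within $\ell/4$ of $\xi$. For $m\ge1$, the $m$-th derivative at $\xi$ of the Hilbert transform of each part is $O(\ell^{-m}\log\mu)$. For the first part this follows from the derivative bounds. For the second it follows by differentiating the kernel and using the bound on the means.

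Thus $|\partial_\xi^m\log D_i|\le C_m\ell^{-m}\log\mu$ on $\mathcal G$ for $m\ge1$. Since $\ell\lesssim|D_i|\le1$ there, $D_i$ and $1/D_i$ satisfy the required bounds.
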